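\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\1}{\mathbf 1}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the quantization of magnetic edge currents]{Quantization and stability of edge currents along magnetic barriers and guides: a short proof}
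\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dombrowski, Germinet and Raikov showed that the edge conductance of a magnetic barrier or guide is an explicit integer, that it is unchanged by magnetic perturbations supported on a strip, and that it obeys a sum rule. We give short, self-contained proofs of these three theorems. The last two are instances of one identity between four Hamiltonians, which follows from finite propagation speed and conservation of current. We use no resolvent expansion, Combes--Thomas estimate or index theory, and we need no bound on the growth of the perturbation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The idea that the quantum Hall effect can be read off from currents running along the boundary of the sample goes back to Halperin \cite{Ha}. For edges made of an electric wall or of a hard boundary, the integrality of the edge conductance and its relation to the Hall conductance were established in \cite{SBKR,EG,KSB,EGS,CG}. Dombrowski, Germinet and Raikov \cite{DGR} treated edges produced by the magnetic field alone. Our purpose is to give a simpler proof of their results.

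The field in question depends only on $x$ and has nonzero limits $B_\pm$ as $x\to\pm\infty$. When the limits have the same sign this is Iwatsuka's model \cite{I}, and the stronger field acts as a barrier. When the signs are opposite, the particle is guided along the region where the field changes sign. Consider an energy window which avoids the Landau levels of $B_\pm$ and has $n_\pm$ of them below it. The main result of \cite{DGR} is that the edge conductance in this window equals $(\sign B_-)n_--(\sign B_+)n_+$, and keeps this value when a vector potential supported on a strip along the edge is added. It is complemented by a sum rule for perturbations supported on half-planes.

Most of the work in \cite{DGR} goes into the stability and the sum rule. The method is that of Combes and Germinet \cite{CG}, to whom the electric versions of both statements are due. The Helffer--Sj\"ostrand formula leads to cubes of resolvents, whose expansion yields twelve traces to be cancelled in pairs. A gauge transform removes one more term, and a spatial cut-off is lifted by Combes--Thomas estimates. The sum rule then takes a second expansion. Later treatments of interface currents use pseudodifferential calculus \cite{D,QB,Ba} or $K$-theory \cite{LT,DG}. In particular, Bal \cite{Ba} has recently proved quantization and stability for general magnetic differential systems, by means of a Fredholm index and the locality of the current. His fields are smooth and bounded with all their derivatives, whereas the perturbations in \cite{DGR} may grow along the edge.

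We do not expand in the perturbation at all. Instead we cut the function of the energy into pieces of finite range. For one such piece, the current at a point depends only on the vector potential within a fixed distance. When the currents of several Hamiltonians are compared, the distant contributions therefore cancel exactly, and we may switch off the \emph{whole} vector potential outside a large disc. This destroys the Landau gaps, but our estimates do not use them. The line across which the current is measured can then be closed into a loop around the disc, and no current flows out of a loop. Stability and the sum rule both follow at once.

The decomposition into pieces of finite range is due to Cheeger, Gromov and Taylor \cite{CGT}. The closest use of it that we know is by Ludewig and Thiang \cite{LT}, who compare bulk and edge magnetic Laplacians through the wave equation as the first step of an argument in coarse index theory. Our four-term identity has the cut-and-paste form of the relative index theorems \cite{GL,Bu}. What we add is the truncation just described, together with a trace bound that is uniform in the vector potential. The value of the unperturbed conductance is obtained from the band functions, as in \cite{CG,DGR}. Here the only economy is that one standard localization argument handles all signs of $B_\pm$ together.

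Section~\ref{sectmain} contains the statements. The unperturbed conductance is computed in Section~\ref{sectIw}. Section~\ref{sectstrip} proves the four-term identity and stability, and Section~\ref{sectsum} deduces the sum rule. The three elementary properties of finite range functions on which this rests are proved in the Appendix (Section~\ref{sectapp}).

\section{Definitions and Results}\label{sectmain}

\subsection{Current operators and edge conductance}

By a \emph{magnetic potential} we mean a locally Lipschitz map $A:\R^2\to\R^2$. No condition is imposed at infinity. Put $\Pi_A=-i\nabla-A$, and let $H(A)\ge0$ be the operator in $L^2(\R^2)$ associated with the closure of the form $\|\Pi_Au\|^2$, $u\in\Cc_0^\infty(\R^2)$. We write $\T_1$ for the trace class, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. Scalar products are linear in the second variable.

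We take two classical facts about $H(A)$ for granted. First, $\Cc_0^\infty(\R^2)$ is an operator core, as it is whenever $A\in L^4_{\rm loc}$ and $\dv A\in L^2_{\rm loc}$ \cite{LS}. Second, the diamagnetic inequality $|(H(A)+1)^{-1}u|\le(-\Delta+1)^{-1}|u|$ holds, so that for measurable $\Omega\subset\R^2$
\begin{equation}\label{dia}
\|\1_\Omega(H(A)+1)^{-1}\|_2^2\le\|\1_\Omega(-\Delta+1)^{-1}\|_2^2=\frac{|\Omega|}{4\pi};
\end{equation}
see \cite{AHS} and \cite[Theorem~2.13]{Si}.

Let $v$ be a smooth real vector field with $\|v\|_*:=2\|v\|_\infty+\|\dv v\|_\infty<\infty$. The current along $v$ is
\[
J_A(v):=\Pi_A\cdot v+v\cdot\Pi_A=2v\cdot\Pi_A-i\dv v .
\]
In particular $J_A(\nabla\phi)=i[H(A),\phi]$. The operator $J_A(v)$ is symmetric on the form domain of $H(A)$, and $\|J_A(v)u\|\le\|v\|_*\|(H(A)+1)^{1/2}u\|$. Hence, for real and rapidly decreasing $f$,
\[
T_f(A,v):=f(H(A))J_A(v)
\]
extends to a bounded operator, linear in $f$ and in $v$, with
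\begin{equation}\label{opbound}
\|T_f(A,v)\|\le\|v\|_*\,\sup_{\lambda\ge0}\,(1+\lambda)^{1/2}|f(\lambda)| .
\end{equation}

\begin{definition}
Let $I$ be a compact interval. Fix a smooth function $g$ decreasing from $1$ to $0$ with $\supp g'\subset I$, and a smooth function $\chi=\chi(y)$ increasing from $0$ to $1$ with $\supp\chi'\subset[-\frac14,\frac14]$. Set
\[
T(A):=T_{g'}(A,\nabla\chi)=g'(H(A))\,i[H(A),\chi].
\]
If $T(A)\in\T_1$, the \emph{edge conductance} is $\sigma_e^{(I)}(H(A)):=-2\pi\tr T(A)$.
\end{definition}

Two potentials generating the same field $\operatorname{curl}A$ differ by a gradient, and $T(A+\nabla F)=e^{iF}T(A)e^{-iF}$. So the existence and the value of the conductance depend only on the field.

\subsection{Quantization for generalized Iwatsuka Hamiltonians}

A \emph{$(B_-,B_+)$-field} is a real, bounded, measurable function $B=B(x)$ with nonzero limits $B_\pm$ at $\pm\infty$. The Landau gaps of a constant field $b\ne0$ are
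\[
\G_0(b)=\,]-\infty,|b|[\,,\qquad \G_n(b)=\,](2n-1)|b|,(2n+1)|b|[\,,\quad n\ge1 .
\]

\begin{theorem}\label{thmvalue}
Let $A$ generate a $(B_-,B_+)$-field, and let $I\subset\G_{n_-}(B_-)\cap\G_{n_+}(B_+)$. Then $T(A)\in\T_1$ and
\begin{equation}\label{value}
\sigma_e^{(I)}(H(A))=(\sign B_-)\,n_--(\sign B_+)\,n_+ .
\end{equation}
\end{theorem}

\subsection{Stability and sum rule}

\begin{theorem}\label{thmstab}
Let $A$ and $a$ be magnetic potentials, with $a$ supported on a strip $\{|x|\le R_0\}$. Then $T(A+a)-T(A)$ is trace class and has trace zero. Consequently, if $T(A)\in\T_1$, then
\[
\sigma_e^{(I)}(H(A+a))=\sigma_e^{(I)}(H(A)).
\]
In particular, for $A$ and $I$ as in Theorem~\ref{thmvalue}, the conductance of $H(A+a)$ is the integer in \eqref{value}.
\end{theorem}

For the sum rule we fix a background potential $A^{(0)}$ and abbreviate
\[
T[a,b]=T(A^{(0)}+a+b),\qquad \sigma[a,b]=\sigma_e^{(I)}(H(A^{(0)}+a+b)).
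\]

\begin{theorem}\label{thmsum}
Let the magnetic potentials $a,a'$ be supported on a half-plane $\{x<R_1\}$, and $b,b'$ on a half-plane $\{x>R_2\}$. Then
\begin{equation}\label{K}
T[a,b]-T[a,b']-T[a',b]+T[a',b']
\end{equation}
is trace class and has trace zero. In particular:

{\rm(i)} If $I$ does not meet the spectrum of $H(A^{(0)})$, then $T[a,b]-T[a,0]-T[0,b]$ is trace class and has trace zero. If two of these three terms are trace class, then
\[
\sigma[a,b]=\sigma[a,0]+\sigma[0,b].
\]

{\rm(ii)} Let $A^{(0)}$ generate a constant field $B_0>0$. Let $a'$ and $b'$ be Iwatsuka walls: their fields depend only on $x$, the first decreasing from a finite limit $B^{(L)}$ at $-\infty$, the second increasing to a finite limit $B^{(R)}$ at $+\infty$. If $\max I<\min(B^{(L)},B^{(R)})$ and two of the first three terms in \eqref{K} are trace class, then
\[
\sigma[a,b]=\sigma[a,b']+\sigma[a',b].
\]
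\end{theorem}

\begin{remark}
These statements contain Theorems~2.2, 2.6 and 2.10 of \cite{DGR}, in the numbering of the arXiv version. There the field $B$ is monotone, the perturbation in the strip is $\Cc^2$ and polynomially bounded, and $A^{(0)}$ is the Landau potential. The vanishing of the traces is obtained there under the additional assumption that the individual terms are trace class.
\end{remark}

\section{Band functions of the generalized Iwatsuka Hamiltonians}\label{sectIw}

Let $B$ be a $(B_-,B_+)$-field. We use the gauge $A=(0,\beta(x))$, where $\beta(x)=\int_0^xB$. The Fourier transform in $y$ turns $H(A)$ into the direct integral of the operators
\[
h(k)=-\frac{d^2}{dx^2}+(k-\beta(x))^2,\qquad k\in\R .
\]
Since $|\beta(x)|\to\infty$, each $h(k)$ has compact resolvent and simple eigenvalues $E_1(k)<E_2(k)<\cdots$. Its quadratic form is a polynomial in $k$ on the fixed domain $\{u\in H^1(\R):\beta u\in L^2(\R)\}$. By analytic perturbation theory \cite[\S VII.4]{K} the $E_j$ are smooth, and real normalized eigenfunctions $\psi_j(\cdot,k)$ can be chosen smooth in $k$ with values in that domain. The Feynman--Hellmann formula reads
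\begin{equation}\label{FH}
E_j'(k)=2\int_\R(k-\beta(x))\,\psi_j(x,k)^2\,dx .
\end{equation}

For a sign $\kappa=\pm$, let
\[
S_\kappa=\{s\in\{+,-\}:\ \sign(sB_s)=\kappa\}.
\]
These are the sides $s$ for which $\beta(x)\to\kappa\infty$ as $x\to s\infty$. When $k\to\kappa\infty$, the potential $(k-\beta)^2$ has one harmonic well on each of them. We apply the usual harmonic approximation, in the manner of \cite[Theorem~11.1]{CFKS}.

\begin{proposition}\label{proplim}
Let $\mu_1^\kappa\le\mu_2^\kappa\le\cdots$ be the eigenvalues of
\[
h_\kappa=\bigoplus_{s\in S_\kappa}\Big(-\frac{d^2}{dt^2}+B_s^2t^2\Big),
\]
with $\mu_j^\kappa=+\infty$ if $S_\kappa$ is empty. Then $E_j(k)\to\mu_j^\kappa$ as $k\to\kappa\infty$, for every $j$.
\end{proposition}

\begin{proof}
Choose $X,c>0$ such that $B$ has constant sign and $|B|\ge c$ on each half-line $\{sx\ge X\}$. For $s\in S_\kappa$ and $\kappa k$ large, this half-line contains exactly one point $x_s=x_s(k)$ with $\beta(x_s)=k$, and $sx_s\to\infty$. Thus
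\begin{equation}\label{well}
k-\beta(x_s+t)=-\int_0^tB(x_s+\tau)\,d\tau\longrightarrow-B_st\quad\text{locally uniformly in }t .
\end{equation}
On these half-lines $|k-\beta(x)|\ge c|x-x_s|$, and on the rest of $\R$ the function $\kappa\beta$ is bounded above. So for fixed $L>0$ and $\kappa k$ large,
\begin{equation}\label{barrier}
|k-\beta(x)|\ge cL\quad\text{whenever }|x-x_s|\ge L\text{ for all }s\in S_\kappa .
\end{equation}

Take a $j$-dimensional space of smooth compactly supported trial functions for $h_\kappa$, and translate the component $s$ to $x_s$. The components eventually have disjoint supports, so \eqref{well} and the min-max principle give $\limsup E_j(k)\le\mu_j^\kappa$.

For the lower bound fix a real $\vartheta\in\Cc_0^\infty(\R)$ equal to $\pi/2$ on $[-1,1]$, and put
\[
\vartheta_s(x)=\vartheta\Big(\frac{x-x_s}L\Big),\qquad\theta_s=\sin\vartheta_s\quad(s\in S_\kappa),\qquad\theta_0=\cos\sum_{s\in S_\kappa}\vartheta_s .
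\]
For $\kappa k$ large, $\sum_l\theta_l^2=1$ and $\sum_l\theta_l'^2\le CL^{-2}$, where $l$ runs over $S_\kappa\cup\{0\}$. Hence
\[
Uu=\big((\theta_su)(x_s+\cdot)\big)_{s\in S_\kappa}\oplus\theta_0u
\]
is an isometry. The identity $|u'|^2=\sum_l|(\theta_lu)'|^2-\sum_l\theta_l'^2|u|^2$, together with \eqref{well} and \eqref{barrier}, gives the form inequality
\[
h(k)\ge U^*(h_\kappa\oplus c^2L^2)U-CL^{-2}-o(1).
\]
By the min-max principle, $\liminf E_j(k)\ge\min(\mu_j^\kappa,c^2L^2)-CL^{-2}$. Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmvalue}]
No $\mu_j^\kappa$ lies in $I$, and $\mu_j^\kappa>\max I$ for large $j$. Since the $E_j$ are ordered, Proposition~\ref{proplim} gives $M>1$ such that $h(k)$ has no spectrum in $I$ for $|k|\ge M-1$. For $|k|\le M$ we have $h(k)\ge\frac12h(0)-M^2$. So only finitely many band functions meet $I$, and the sums over $j$ below are finite.

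Put $\Psi_j(k)=e^{iky}\psi_j(x,k)$ and
\[
w_j(k)=g'(E_j(k))\,J_A(\nabla\chi)\Psi_j(k)=g'(E_j(k))\big(2(k-\beta)\chi'-i\chi''\big)\Psi_j(k).
\]
Then $w_j$ is a smooth $L^2(\R^2)$-valued function with compact support in $]-M,M[$. The eigenfunction expansion of $g'(H(A))$ gives
\begin{equation}\label{expansion}
T(A)u=\frac1{2\pi}\sum_j\int_\R\scal{w_j(k),u}\,\Psi_j(k)\,dk .
\end{equation}
Each term is a composition of three maps. The first, $u\mapsto\scal{w_j(\cdot),u}$, is bounded from $L^2(\R^2)$ to $H_0^2(-M,M)$. The second is the embedding of this space in $L^2(-M,M)$, which is trace class because the inverse of the Dirichlet Laplacian on an interval is. The third, $\varphi\mapsto\int\varphi(k)\Psi_j(k)\,dk$, is bounded by Plancherel's theorem. Thus $T(A)\in\T_1$.

Let $P$ be the indicator function of $\{|y|\le1\}$. Since $T(A)=T(A)P$, we have $\tr T(A)=\tr PT(A)$. By \eqref{expansion}, $PT(A)$ is a sum of integrals of rank-one operators which are continuous in $k$ in trace norm. Using $\int\chi'=1$, $\int\chi''=0$ and \eqref{FH}, we arrive at the formula of \cite[Proposition~1]{CG}:
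\[
2\pi\tr T(A)=\sum_j\int_\R\scal{w_j(k),P\Psi_j(k)}\,dk=\sum_j\int_\R g'(E_j(k))E_j'(k)\,dk .
\]
By Proposition~\ref{proplim} the right side is $\sum_j(g(\mu_j^+)-g(\mu_j^-))$. The oscillator with index $s$ has $n_s$ eigenvalues below $I$ and none in $I$, so $\sum_jg(\mu_j^\kappa)=\sum_{s\in S_\kappa}n_s$. Therefore $2\pi\tr T(A)=\sum_{s=\pm}\sign(sB_s)\,n_s$, which is \eqref{value}.
\end{proof}

\section{Magnetic perturbations supported on a strip}\label{sectstrip}

\subsection{A four-term identity and the proof of Theorem~\ref{thmstab}}

\begin{proposition}\label{propfour}
Let $A_1,\dots,A_4$ be magnetic potentials such that, for some $R>0$,
\begin{equation}\label{match}
\begin{aligned}
&A_1=A_2\quad\text{and}\quad A_3=A_4&&\text{on }\{x\le-R\},\\
&A_1=A_3\quad\text{and}\quad A_2=A_4&&\text{on }\{x\ge R\}.
\end{aligned}
\end{equation}
Then $T(A_1)-T(A_2)-T(A_3)+T(A_4)$ is trace class and has trace zero.
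\end{proposition}

Nothing is required of the potentials on $\{|x|<R\}$, so stability is a special case.

\begin{proof}[Proof of Theorem~\ref{thmstab}]
Apply Proposition~\ref{propfour} with $A_1=A+a$ and $A_2=A_3=A_4=A$. The last assertion then follows from Theorem~\ref{thmvalue}.
\end{proof}

\subsection{Proof of Proposition~\ref{propfour}}

For $m>0$, let $\F_m$ be the space of functions
\begin{equation}\label{Fm}
f(\lambda)=\int_\R\varphi(t)\cos(t\sqrt\lambda)\,dt\quad(\lambda\ge0),\qquad\varphi\in\Cc_0^\infty(]-m,m[\,;\R).
\end{equation}
We call them functions of \emph{range} $m$. Multiplying $f$ by $1+\lambda$ replaces $\varphi$ by $\varphi-\varphi''$. So this operation preserves $\F_m$, and
\begin{equation}\label{N}
N(f):=\sup_{\lambda\ge0}\,(1+\lambda)^3|f(\lambda)|\le\|(1-\partial_t^2)^3\varphi\|_{L^1}.
\end{equation}
Let $D_r$ be the closed disc of radius $r$ about the origin. The next lemma, proved in the Appendix, says that the current is local, locally trace class, and conserved.

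\begin{lemma}\label{lemthree}
Let $f\in\F_m$, and let $A,A'$ be magnetic potentials.

{\rm(i)} If $A=A'$ on the closed $m$-neighbourhood of $\supp v$, then $T_f(A,v)=T_f(A',v)$.

{\rm(ii)} If $\supp v\subset D_r$, then $\|T_f(A,v)\|_1\le\frac14(r+m)^2\|v\|_*\,N(f)$.

{\rm(iii)} If $\phi\in\Cc_0^\infty(\R^2;\R)$, then $\tr T_f(A,\nabla\phi)=0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{propfour}]
We first replace $g'$ by a function $f\in\F_m$. Fix $\zeta\in\Cc_0^\infty(\R^2;\R)$ equal to $1$ on $D_1$ and supported in $D_2$, and write $\zeta_\rho=\zeta(\cdot/\rho)$. Set $r=R+m+1$ and
\[
\Delta_f(v)=T_f(A_1,v)-T_f(A_2,v)-T_f(A_3,v)+T_f(A_4,v).
\]
Let $\widetilde\Delta_f(v)$ be the same combination for the truncated potentials $\zeta_{3r}A_j$, which also satisfy \eqref{match}. We claim the operator identities
\begin{equation}\label{chain}
\Delta_f(\nabla\chi)=\Delta_f(\zeta_r\nabla\chi)=\widetilde\Delta_f(\zeta_r\nabla\chi)=\widetilde\Delta_f(\nabla\chi)=\widetilde\Delta_f\big(\nabla(\zeta_{9r}\chi)\big).
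\end{equation}
All four come from Lemma~\ref{lemthree}(i).
\begin{itemize}
\item The field $(1-\zeta_r)\nabla\chi$ is the sum of two smooth fields $v_\pm$ supported in $\{\pm x\ge R+m\}$. By \eqref{match}, the terms of $\Delta_f(v_\pm)$ cancel in pairs, and so do those of $\widetilde\Delta_f(v_\pm)$. This gives the first and third equalities.
\item We have $\zeta_{3r}A_j=A_j$ on $D_{3r}$, which contains the $m$-neighbourhood of $\supp\zeta_r$. This gives the second.
\item The field $v=\nabla((1-\zeta_{9r})\chi)$ is supported at distance at least $3r>m$ from $\supp\zeta_{3r}$. So $T_f(\zeta_{3r}A_j,v)=T_f(0,v)$ for all $j$, and $\widetilde\Delta_f(v)=0$. This gives the fourth.
\end{itemize}
Now apply Lemma~\ref{lemthree}(ii) to the second member of \eqref{chain}, and Lemma~\ref{lemthree}(iii) to the last. We get
\begin{equation}\label{onepiece}
\|\Delta_f(\nabla\chi)\|_1\le C(R+m+1)^2N(f),\qquad\tr\Delta_f(\nabla\chi)=0,
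\end{equation}
where $C$ depends only on $\chi$ and $\zeta$.

It remains to cut $g'$ into pieces of finite range. The function $s\mapsto g'(s^2)$ is even, smooth and compactly supported. By Fourier inversion, $g'(\lambda)=\int\varphi(t)\cos(t\sqrt\lambda)\,dt$ for $\lambda\ge0$, with a real Schwartz function $\varphi$. Choose a real $\eta\in\Cc_0^\infty(]-1,1[)$ with $\sum_{n\in\Z}\eta(\cdot-n)=1$, and define $f_n\in\F_{|n|+1}$ by putting $\eta(\cdot-n)\varphi$ in \eqref{Fm}. Then $g'=\sum_nf_n$ on $[0,\infty[$, and by \eqref{N} the numbers $N(f_n)$ decay faster than any power of $|n|$. By \eqref{opbound},
\[
\Delta_{g'}(\nabla\chi)=\sum_{n\in\Z}\Delta_{f_n}(\nabla\chi)
\]
in operator norm. By \eqref{onepiece}, the series converges absolutely in $\T_1$ and each term has trace zero.
\end{proof}

\section{Sum rule for perturbations supported on half-planes}\label{sectsum}

\begin{proof}[Proof of Theorem~\ref{thmsum}]
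Far to the left $b=b'=0$, and far to the right $a=a'=0$. So the four potentials in \eqref{K}, in the order written, satisfy \eqref{match}, and Proposition~\ref{propfour} gives the first assertion.

For (i), take $a'=b'=0$ and note that $g'(H(A^{(0)}))=0$.

For (ii), the field of each wall is monotone and vanishes on a half-line, so $B^{(L)},B^{(R)}\ge0$. Thus $A^{(0)}+a'+b'$ generates a $(B_0+B^{(L)},B_0+B^{(R)})$-field, and $I$ lies in the gap $\G_0$ of both limits. By Theorem~\ref{thmvalue}, the last term in \eqref{K} is trace class with trace zero.
\end{proof}

\section{Appendix: finite range and trace estimates}\label{sectapp}

We begin with the finite propagation speed of the wave equation. This is classical (see \cite{CGT}). We include the usual energy argument, to show that neither smoothness nor a bound on $A$ is needed. For $K\subset\R^2$ let $K_m=\{z:\dist(z,K)\le m\}$.

\begin{lemma}\label{lemwave}
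Let $u\in L^2(\R^2)$ be supported in a compact set $K$, and let $f\in\F_m$. Then $f(H(A))u$ is supported in $K_m$. If $A=A'$ on $K_m$, then $f(H(A))u=f(H(A'))u$.
\end{lemma}

\begin{proof}
Write $H=H(A)$ and $H'=H(A')$. By \eqref{Fm}, it suffices to prove both claims for $w(t)=\cos(t\sqrt H)u$ with $0\le t<m$. We may assume $u\in\Cc_0^\infty(\R^2)$: for fixed $t$, mollify $u$ at a scale $\varepsilon<m-t$, replace $(K,m)$ by $(K_\varepsilon,m-\varepsilon)$, and let $\varepsilon\to0$. Then $w$ is $\Cc^2$ in $L^2$ and $\Cc^1$ in the form domain, and $\ddot w=-Hw$.

Let $d=\dist(\cdot,K)$, so that $|\nabla d|\le1$. Let $\theta$ be smooth and nondecreasing, zero exactly on $]-\infty,0]$, and constant on $[1,\infty[$. Put
\[
e(t)=\int_{\R^2}\theta(d-t)\big(|\dot w|^2+|\Pi_Aw|^2\big).
\]
Multiplication by the bounded Lipschitz function $\theta(d-t)$ preserves the form domain, so $\scal{\theta(d-t)\dot w,\ddot w}=-\scal{\Pi_A(\theta(d-t)\dot w),\Pi_Aw}$. The Leibniz rule now gives
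\[
\dot e(t)\le\int_{\R^2}\theta'(d-t)\big(2|\dot w|\,|\Pi_Aw|-|\dot w|^2-|\Pi_Aw|^2\big)\le0 .
\]
As $e(0)=0$, we get $e(t)=0$ for $t\ge0$. Hence $\dot w(t)$ is supported in $K_t$, and so is $w(t)=u+\int_0^t\dot w$.

Suppose $A=A'$ on $K_m$ and $t<m$. Then $\scal{H'\psi,w(t)}=\scal{H\psi,w(t)}=\scal{\psi,Hw(t)}$ for all $\psi$ in the core $\Cc_0^\infty(\R^2)$. So $w(t)$ is in the domain of $H'$ and $\ddot w=-H'w$, with $w(0)=u$ and $\dot w(0)=0$. This problem has the unique solution $\cos(t\sqrt{H'})u$, as one sees by applying the spectral projections $\1_{[0,n]}(H')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemthree}]
(i) For $u\in\Cc_0^\infty(\R^2)$, the functions $J_A(v)u$ and $J_{A'}(v)u$ coincide and have compact support in $\supp v$. Apply Lemma~\ref{lemwave}.

(ii) Write $H=H(A)$, $G=(H+1)^{-1}$, $\1=\1_{D_{r+m}}$ and $\tilde f=(1+\lambda)^2f$. Both $f$ and $\tilde f$ belong to $\F_m$. By Lemma~\ref{lemwave}, neither $T_f(A,v)$ nor $T_{\tilde f}(A,v)$ changes when multiplied by $\1$ on the left. Since $f(H)=G^2\tilde f(H)$, it follows that
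\begin{equation}\label{factor}
T_f(A,v)=(\1G)(G\1)\,T_{\tilde f}(A,v).
\end{equation}
By \eqref{dia}, $\|\1G\|_2\|G\1\|_2\le\frac14(r+m)^2$. By \eqref{opbound}, the last factor has norm at most $\|v\|_*N(f)$.

(iii) Let $\supp\phi\subset D_r$. As in \eqref{factor}, $f(H)\phi=(\1G)(G\1)\tilde f(H)\phi$, so $f(H)\phi\in\T_1$. The identity $i[H,\phi]=J_A(\nabla\phi)$ extends from the core $\Cc_0^\infty(\R^2)$ to the domain of $H$. With $P_n=\1_{[0,n]}(H)$ we therefore have
\[
P_nT_f(A,\nabla\phi)P_n=i\big[HP_n,\;P_nf(H)\phi P_n\big].
\]
This is the commutator of a bounded operator with a trace class one, so its trace is zero. Since $T_f(A,\nabla\phi)\in\T_1$ by (ii) and $P_n\to1$ strongly, the left side tends to $T_f(A,\nabla\phi)$ in trace norm.
\end{proof}

\end{document}
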